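# Prophecies for Deciding Uniformization on Infinite Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** A relation between infinite trees that is definable in monadic second-order logic (MSO) need not contain a definable function with the same domain. Such a uniformizer always exists if every input has finitely many outputs, and it can fail to exist if inputs have countably many. We show that its existence is decidable for all definable relations with countably many outputs per input, and for a larger class that includes the selection of branches. The procedure solves a finite game in which one player announces binding prophecies about subtrees. One fixed set of prophecies is complete: if any MSO formula uniformizes the relation, the game yields one. For automata whose outputs lie on finitely many branches, the problem is EXPTIME-complete.

**Index Terms:** Uniformization, Infinite Trees, Monadic Second-Order Logic, Prophecies, Completeness

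## I. Introduction

A formula $\varphi(X,Y)$ specifies which outputs $Y$ are allowed for an input $X$. A *uniformizer* is a formula that selects exactly one allowed output whenever there is one. Rabin [1] asked whether every MSO formula over the infinite binary tree has an MSO uniformizer. Over infinite words this is true [2]. Over the tree, Gurevich and Shelah [3] refuted it with the specification

$$\mathit{choice}(X,y) := y\in X.$$

Small changes to a specification can change the answer. For example,

$$y\in X\ \wedge\ \text{“no branch through ancestors of $X$ turns left infinitely often”}$$

has a uniformizer, although it also allows infinitely many outputs. In this paper, we study the decision version of Rabin's question: does a *given* formula have a uniformizer?

### A. Finite and Countable Sections

The set of outputs allowed for an input is its *section*. Rabinovich [5] proved that every definable relation with finite sections has a uniformizer. Countable sections are thus the first case in which both answers occur. We know of no earlier decision procedure for this case, even when the output is a single node. One can enumerate candidate uniformizers and check each of them, but a negative answer has to exclude all formulas at once.

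### B. Prophecies on Trees

Beutner and Finkbeiner [6] made game-based verification of $\forall^*\exists^*$ hyperproperties complete by adding *prophecies*. The universal player announces from which automaton states the remaining input still has a witness, and loses if an announcement is false. The existential player follows the announcements, preferring successors that make progress soonest.

We transfer this idea to trees. A play now inspects only one branch, so some false announcements can never be detected. We show that these account for every failure of uniformization in the class we consider. Informally, our main result is:

> *It is decidable whether an MSO-definable relation on infinite trees with countable sections has an MSO-definable uniformizer. If it has one, one can be computed.*

### C. Scope

The result holds for all *cube-free* relations, those whose sections never permit independent changes in infinitely many disjoint subtrees. This class also contains every relation whose outputs are nodes, finite sets, or labellings of finitely many branches. We do not settle the problem for arbitrary MSO relations.

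### D. Structure

Section II gives examples, Section III discusses earlier work, and Section IV fixes notation. Section V defines the game and proves it sound. Section VI states the main results, which we prove for outputs on finitely many branches in Section VII and extend in Section VIII. Section IX discusses consequences. Three proofs are given in the appendices.

## II. Overview

### A. Prophecies That Lead to a Witness

Suppose we have to select a node labelled $a$, and no branch through ancestors of such nodes turns left infinitely often. We walk down the tree while an opponent announces, for both children, whether an $a$ occurs in their subtree. We stop at the first $a$. Otherwise we go left if an $a$ is announced there, and right if not.

An infinite walk eventually goes right forever. From then on, no $a$ occurs on the walk and none is announced beside it. This contradicts the announcement that an $a$ occurs below. With true announcements, the walk therefore terminates and defines a uniformizer.

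### B. Prophecies That Cannot Be Refuted

Now drop the restriction on left turns. The opponent can present the tree without any $a$ and announce an $a$ in every subtree. No single branch exposes this, because each announcement is justified by announcements beside the branch.

A uniformizer might ask more refined questions than whether an $a$ occurs. We show that the opponent can extend these announcements to any finite set of MSO questions without becoming inconsistent on a branch. This one marked tree then defeats all candidate uniformizers.

### C. From the Game to a Uniformizer

In general, a witness spreads over several branches, whereas a play follows only one. We therefore let the opponent also announce automaton states from which there is allegedly *no* witness. A winning strategy refutes these claims one play at a time. To assemble a witness, we search through all its plays in a fixed order. The outcome of this search is the unique solution of two MSO conditions, and so it is definable.

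## III. Related Work

*1) Uniformization:* Carayol et al. [4] give an automata-theoretic proof of the Gurevich–Shelah theorem. Lifsches and Shelah [10] study which trees have Skolem functions definable with parameters. Decision procedures are known for bi-infinite words [11], and for uniformizing certain relations on finite trees by top-down transducers [12]. The closest result to ours is the theorem on finite sections [5], which we recover in Section IX. The reduction in Section VIII uses the analysis of countable sections by Bárány, Kaiser, and Rabinovich [9].

*2) Consistent Markings:* Announcements that no branch refutes are the *consistent markings* of Bilkowski and Skrzypczak [7]; see also Blumensath [8]. In [7], their existence and lifting are tied to the conjecture that trees with countably many branches have no definable choice function. We need existence and lifting as tools, and include proofs. The existence proof adapts the minimal sets and compatible orders of tame congruence theory [17]. Our contribution is the characterization of uniformizability, the construction of uniformizers, and the resulting algorithm.

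*3) Prophecies and Games:* Prophecies go back to Abadi and Lamport [13] and were applied to hyperproperties by Coenen et al. [14]. From [6] we take the prophecies indexed by automaton states, their enforcement through the winning condition, and the selection of optimal successors. A recent extension to context-free specifications appears in [15]. Using a direction-picking strategy against all moves of its opponent is familiar from separation arguments [16]. Our search is a definable version of the classical left-to-right proof of Cousin's covering lemma.

## IV. Preliminaries

*1) Trees:* A tree over a finite alphabet $\Sigma$ is a map $t:\{0,1\}^*\to\Sigma$. We write $t_u$ for the subtree at $u$ and $t\otimes s$ for the pointwise pairing. A tree is *regular* if it has finitely many distinct subtrees.

A *prefix* is a possibly empty set of nodes closed under ancestors. Its *ports* are the minimal nodes outside it. We regard branches as prefixes. A prefix is *narrow* if it is contained in finitely many branches.

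If a prefix $X$ is not narrow, then some branch has infinitely many ports in $X$. To find it, always move to a child below which $X$ is not narrow. In particular, a prefix is narrow if and only if it contains no infinite antichain.

*2) Automata:* A parity tree automaton has a finite state set $Q$, an initial state $q_0$, transitions $(q,a,q',q'')$, and a priority for each state. A run is accepting if, on every branch, the least priority occurring infinitely often is even. We write $\mathcal A_q$ for $\mathcal A$ started in $q$.

We use two classical results.

- These automata and MSO effectively define the same languages, called *regular*. Emptiness is decidable, and every nonempty regular language contains a regular tree [1].
- In a game on a finite graph with an $\omega$-regular winning condition, one player has a finite-memory winning strategy. The winner and such a strategy are computable [18].

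*3) Types:* For an automaton $\mathcal B$, the *type* of $t$ is the set of states from which $\mathcal B$ accepts $t$. Let $H$ be the computable set of types that occur. Replacing the subtrees at an antichain by trees of the same types preserves the type of the whole tree, since runs can be replaced accordingly. Hence each letter $a$ induces an operation $a(\cdot,\cdot)$ on $H$.

A *step* $(a,d,g)\in\Sigma\times\{0,1\}\times H$ records a letter, a direction, and the type of the child not taken. It acts on $H$ by $x\mapsto a(x,g)$ if $d=0$, and by $x\mapsto a(g,x)$ if $d=1$. All trees having a branch with a given sequence $w$ of steps have the same type, denoted $\mathit{val}(w)$. For every step $v$,

$$\mathit{val}(vw)=v(\mathit{val}(w)).\tag{1}$$

A state $q$ belongs to $\mathit{val}(w)$ exactly if there is an accepting *$\mathcal B$-path* from $q$ along $w$. This is a sequence of transitions that follows the letters and directions of $w$, sends a state of the recorded type to each child not taken, and satisfies the parity condition. Thus $\{w\mid \mathit{val}(w)=h\}$ is $\omega$-regular.

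*4) Relations:* Let $R$ be a regular relation between $\Sigma$-trees and $\Gamma$-trees, with sections $R(t)=\{s\mid(t,s)\in R\}$. A *uniformizer* is a function $f$ with regular graph, defined on the domain of $R$, such that $f(t)\in R(t)$.

**Definition 1.** The relation $R$ is *narrow* if $\Gamma$ has a blank letter $\square$ and every output is blank outside some narrow prefix.

**Definition 2.** Take a tree $s$, an infinite antichain $U$, and trees $r^u\ne s_u$ for $u\in U$. The associated *cube* consists of all trees obtained from $s$ by replacing $s_u$ with $r^u$ for the nodes $u$ in a subset of $U$. The relation $R$ is *cube-free* if no section contains a cube.

A cube is uncountable, and it contains a tree with an infinite antichain of non-blank nodes. So relations with countable sections and narrow relations are both cube-free. Cube-freeness is expressible in MSO and hence decidable.

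## V. Prophecy-based Uniformization

Fix a narrow relation $R$ recognized by an automaton $\mathcal A$ over $\Sigma\times\Gamma$, with state set $Q$ and initial state $q_0$.

### A. Prophecies and Markings

For each $q\in Q$ we use two prophecies:

$$\mathfrak P^{\exists}_q=\{t\mid \exists s.\ t\otimes s\in\mathcal L(\mathcal A_q)\},\qquad 
\mathfrak P^{\square}_q=\{t\mid t\otimes\square\in\mathcal L(\mathcal A_q)\}.$$

Here $\square$ also denotes the blank tree. These are the languages of the states of an automaton $\mathcal B$ with $2|Q|$ states. From now on, $H$ is the set of $\mathcal B$-types. For $h\in H$, let $W(h)$ be the set of $q$ for which $h$ asserts $\mathfrak P^\exists_q$, and $N(h)$ the set of $q$ for which it asserts $\mathfrak P^\square_q$.

A *marking* of $t$ is a map $\tau:\{0,1\}^*\to H$. Together with $t$, it assigns a sequence of steps to every downward path.

**Definition 3** (following [7]). A marking is *consistent* if $\tau(u)=\mathit{val}(w)$ whenever $w$ is the step sequence of an infinite path starting at $u$.

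The marking by true types is consistent. By (1), every consistent marking satisfies $\tau(u)=t(u)(\tau(u0),\tau(u1))$.

### B. Uniformization as a Game

The game $\mathcal G_{\mathcal A}$ is played by a *refuter* and a *verifier*. Its positions are pairs $(h,E)$ with $h\in H$ and $E\subseteq Q\setminus N(h)$. The type $h$ gives the announced prophecies, and $E$ contains states that allegedly have no witness.

The refuter picks an initial position with $q_0\in W(h)\cap E$. A round from $(h,E)$ proceeds as follows.

1. The refuter picks a letter $a$ and positions $(h',E')$, $(h'',E'')$ with $h=a(h',h'')$. For every transition $(q,(a,b),q',q'')$ with $q\in E$, we require $q'\in E'$ or $q''\in E''$.
2. The verifier picks a direction, and the play moves to the corresponding position.

A refuter without a legal choice loses. An infinite play has positions $(h_i,E_i)$ and a step sequence $w$. It is *honest* if $h_i=\mathit{val}(w_{\ge i})$ for all $i$.

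A *thread* from $q$ along a step sequence is an infinite sequence of $\mathcal A$-transitions that starts in $q$, follows the input letters and directions, and satisfies the parity condition. At a step $(a,d,g)$ it must send a state of $N(g)$ to the child not taken. A thread thus describes an accepted output that is blank outside one branch.

A play is *exposed at $i$* if some $q\in E_i$ has a thread along $w_{\ge i}$. The verifier wins if the play is dishonest or exposed at some $i$. This condition is $\omega$-regular.

A play exposed at $i$ is also exposed at $i+1$. Indeed, the state that the thread sends to the other child is outside that child's set $E$, so the next state of the thread lies in $E_{i+1}$.

### C. Soundness

**Theorem 1.** *If the verifier wins $\mathcal G_{\mathcal A}$, then $R$ has a uniformizer, and one can be computed.*

We need two lemmas. The first is an instance of uniformization on words [2], which we prove with the optimal successors of [6].

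**Lemma 1.** *For each $q$, one can compute an MSO formula that selects a thread from $q$ along every step sequence that has one.*

*Proof.* Take a Büchi word automaton whose accepting runs project onto the threads from $q$. At each position, consider the transitions that begin an accepting run. Keep those that allow the earliest next visit to an accepting state, and take the first in a fixed order. This rule only compares positions, so it is MSO-definable. The optimal waiting time decreases in each step until an accepting state is visited. Hence the selected run is accepting. ∎

For the second lemma, consider a directed graph in which every vertex has a finite, ordered, possibly empty list of outgoing edges. Suppose some infinite paths are called *good*.

**Definition 4.** Let $\lambda$ *choose* one outgoing edge at some vertices, which we call *tagged*. An edge is *open* if its source is untagged, or if it is no later than the chosen edge at its source. We call $\lambda$ a *plan* if:

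- **(P1)** from every tagged vertex, the chosen edges form an infinite good path;
- **(P2)** every good path of open edges consists of chosen edges.

**Lemma 2.** *Suppose that suffixes of good paths are good and that every infinite path has a good suffix. Then there is exactly one plan.*

The proof is in Appendix A.

*Proof of Theorem 1.* Fix a finite-memory winning strategy $\sigma$. Let $t$ be in the domain of $R$, with true marking $\tau$. If $q_0\in N(\tau(\varepsilon))$, we output the blank tree. Otherwise $(\tau(\varepsilon),\{q_0\})$ is an initial position.

*Step 1: The graph of plays.* Restrict the refuter to the letters of $t$ and the types $\tau$, leaving the sets $E',E''$ free. The plays compatible with $\sigma$ form a graph. Its vertices are the reachable triples $(u,E,m)$ of a node, a set of states, and a memory state. A vertex has one edge for each legal pair $(E',E'')$, and we order these pairs in a fixed way.

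Call an infinite path good if it is exposed at its first vertex. All plays in the graph are honest and $\sigma$ is winning, so Lemma 2 applies.

The plan is MSO-definable in $t$. Indeed, $\tau$ is definable, a candidate plan is a labelling of the nodes by a fixed finite alphabet, and a path in the graph is a labelling of a path in the tree. So (P1) and (P2) are MSO conditions, and they have a unique solution.

*Step 2: A finite region containing a witness.* By (P2), no infinite path consists of untagged vertices. By König's lemma, there are only finitely many paths from the initial vertex on which all vertices, except possibly the last, are untagged. Let $Y$ be the finite prefix formed by the nodes on these paths.

Let $Z(u)$ consist of $N(\tau(u))$ and all states that have a thread along the chosen path from some tagged vertex $(u,E,m)$. Put $S(u)=Z(u)$ for $u\notin Y$. For $u\in Y$, define bottom-up

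$$S(u)=Z(u)\cup\{q\mid \text{some transition }(q,(t(u),b),q',q'')\text{ has }q'\in S(u0),\ q''\in S(u1)\}.$$

We claim that $q_0\in S(\varepsilon)$. Suppose not. At a vertex $(u,E,m)$ with $u\in Y$ and $E\cap S(u)=\emptyset$, the pair $(Q\setminus S(u0),\,Q\setminus S(u1))$ is legal. Following these pairs from the initial vertex, we reach a tagged vertex $(u,E,m)$ with $E\cap S(u)=\emptyset$. But (P1) says that $E$ meets $Z(u)$, a contradiction.

*Step 3: The output.* Start at the root in state $q_0$. At a node $u$ in a state $q\in S(u)$, apply the first applicable rule.

1. If $q\in N(\tau(u))$, output the blank subtree.
2. If $q\in Z(u)$, take the first tagged vertex at $u$ that justifies this, in a fixed order on pairs $(E,m)$. Along its chosen path, output the letters of the thread selected by Lemma 1. Output blanks elsewhere below $u$.
3. Take the first transition that justifies $q\in S(u)$, output its letter $b$, and continue at both children.

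Rule 3 is used only in the finite set $Y$, and the other rules produce subtrees accepted from $q$. So the output belongs to $R(t)$. Every step is given by an MSO formula computable from $\mathcal A$ and $\sigma$. ∎

## VI. Completeness

The game uses only $2|Q|$ prophecies, while a uniformizer may use arbitrary MSO properties. Our main results show that, for deciding existence, the additional properties make no difference.

**Theorem 2.** *A narrow relation recognized by $\mathcal A$ has a uniformizer if and only if the verifier wins $\mathcal G_{\mathcal A}$.*

**Theorem 3.** *Deciding whether a narrow relation, given by a parity tree automaton, has a uniformizer is EXPTIME-complete.*

**Theorem 4.** *It is decidable whether a cube-free MSO-definable relation has a uniformizer. If it has one, one can be computed. In particular, this holds for relations with countable sections.*

## VII. Completeness for Narrow Relations

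We first turn a winning strategy of the refuter into a marked tree. We then show that this tree defeats every candidate uniformizer.

### A. Counterexamples

A *witness* for a marked tree $(t,\tau)$ consists of a narrow prefix $X$, output letters on $X$, and an assignment $\rho$ of states to $X$ and its ports. We require that:

- $\rho(\varepsilon)=q_0$;
- $\rho$ follows transitions of $\mathcal A$ at all nodes of $X$;
- $\rho$ satisfies the parity condition on every branch inside $X$;
- $\rho(u)\in N(\tau(u))$ at every port $u$.

**Definition 5.** A *counterexample* is a regular, consistently marked tree $(t,\tau)$ with $q_0\in W(\tau(\varepsilon))$ that has no witness.

**Lemma 3.** *If the refuter wins $\mathcal G_{\mathcal A}$, there is a counterexample.*

*Proof.* The verifier picks only directions. A finite-memory winning strategy of the refuter therefore assigns a letter $t(u)$ and a position $(\tau(u),E(u))$ to every node, and the resulting tree is regular. Every branch is an honest play, so $\tau$ is consistent.

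Suppose there is a witness. We have $\rho(\varepsilon)\in E(\varepsilon)$. If $u\in X$ and $\rho(u)\in E(u)$, the rules of the game give a child $u'$ with $\rho(u')\in E(u')$. Such a node is never a port, because $E(u')$ is disjoint from $N(\tau(u'))$. The same applies to the root. We obtain a branch inside $X$ on which $\rho$ stays in $E$.

As $X$ is narrow, eventually all children beside this branch are ports of $X$. From there on, $\rho$ gives a thread. The play is exposed, a contradiction. ∎

### B. Adding Prophecies

The next statement is the existence of consistent markings, conjectured in [7], in the form we need. Its proof is in Appendix B.

**Proposition 1.** *Let $K$ be a finite nonempty set with a binary operation. Let steps $(0,g)$ and $(1,g)$, for $g\in K$, act by $x\mapsto x\cdot g$ and $x\mapsto g\cdot x$. Let $\mathit{val}$ map infinite step sequences to $K$ and satisfy (1). Then the unlabelled binary tree has a consistent marking by $K$.*

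Let $\mathcal B'$ be any automaton over $\Sigma$. Let $H'$ be the set of types of the disjoint union of $\mathcal B$ and $\mathcal B'$. The projection $p:H'\to H$ is surjective and commutes with the letter operations and with $\mathit{val}$.

**Lemma 4.** *If $(t,\tau)$ is regular and consistent, then $t$ has a consistent $H'$-marking $\tau'$ with $p\circ\tau'=\tau$.*

*Proof.* Let $T$ be the finite set of subtrees of $(t,\tau)$. Each $z\in T$ has a root letter $a_z$, a root mark $h_z$, and children $z0,z1\in T$. Define

$$K=\prod_{z\in T}p^{-1}(h_z),\qquad (x\cdot y)(z)=a_z\big(x(z0),y(z1)\big).$$

For a sequence $w=(d_0,g_0)(d_1,g_1)\cdots$ of $K$-steps and $z\in T$, put $z_0=z$ and $z_{i+1}=z_id_i$. Let $\mathit{val}(w)(z)$ be the value in $H'$ of the sequence of steps

$$\big(a_{z_i},\,d_i,\,g_i(z_i\bar d_i)\big),\qquad\text{where }\bar d_i=1-d_i.$$

Since $\tau$ is consistent, both operations take values in $K$. Equation (1) holds coordinatewise. Proposition 1 gives a consistent marking $\kappa$ by $K$. Let $\tau'(u)$ be the coordinate of $\kappa(u)$ indexed by the subtree of $(t,\tau)$ at $u$. The consistency equations for $\tau'$ are coordinates of those for $\kappa$. ∎

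For a prefix $Y$, let $t[Y]$ be obtained from $t$ by replacing the subtree at each port $u$ with some tree of type $\tau'(u)$.

**Lemma 5.** *If $Y$ is narrow, then $\tau'$ gives the true types of $t[Y]$ at all nodes and ports of $Y$.*

*Proof.* This holds at ports by construction. Below each sufficiently deep node of $Y$, the set $Y$ is a single infinite path with ports beside it. There the claim follows from consistency. At the finitely many remaining nodes, it follows bottom-up. ∎

### C. Correctness Proof

**Proposition 2.** *If there is a counterexample, then $R$ has no uniformizer.*

*Proof.* Let $(t,\tau)$ be a counterexample and suppose $f$ is a uniformizer. For $r$ in the domain of $R$, let $X_f(r)$ be the least prefix outside which $f(r)$ is blank. It is narrow.

Take an automaton that accepts a tree $r$ with one flagged node $u$ exactly if $r$ is in the domain and $u\in X_f(r)$. Let $\mathcal B'$ be an automaton whose types determine two sets of its states: those accepting a tree without a flag, and those accepting it with the flag at the root. Whether $u\in X_f(r)$ then depends only on the $H'$-steps leading to $u$ and the $H'$-type of $r_u$. We call this the *test* at $u$.

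Lift $\tau$ to $\tau'$ by Lemma 4. Let $X$ be the set of nodes that pass the test when it is evaluated with $t$ and $\tau'$. By Lemma 5, for every narrow prefix $Y$, the tree $t[Y]$ is in the domain of $R$, and

$$X\text{ and }X_f(t[Y])\text{ agree on }Y\text{ and its ports}.\tag{2}$$

We apply (2) three times.

First, taking $Y$ to be the set of proper ancestors of a node of $X$ shows that $X$ is a prefix.

Second, $X$ is narrow. Otherwise some branch $Y$ has infinitely many ports in $X$, and $X_f(t[Y])$ contains an infinite antichain.

Third, we may now take $Y=X$. No port of $X$ lies in $X_f(t[X])$, so $f(t[X])$ is blank outside $X$. Restrict an accepting run on $t[X]\otimes f(t[X])$ to $X$ and its ports. At a port $u$, its state accepts a tree of $\mathcal B$-type $\tau(u)$ with blank output, so the state belongs to $N(\tau(u))$. This gives a witness for $(t,\tau)$, a contradiction. ∎

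Theorem 2 follows from Theorem 1, Lemma 3, Proposition 2, and determinacy.

### D. On the Complexity

The game has exponentially many positions. The main difficulty for the upper bound in Theorem 3 is honesty, which imposes a new requirement at every position of a play. Appendix C shows that it suffices to track quadratically many requirements at a time. It also proves the lower bound.

## VIII. Completeness for Cube-free Relations

We reduce cube-free relations to narrow ones by omitting the parts of an output that are determined by their types. The distinction between determined and undetermined subtrees comes from [9].

*Proof of Theorem 4.* Let $\mathcal C$ recognize the cube-free relation $R$, and write $\mathit{tp}$ for $\mathcal C$-types. For $s\in R(t)$, define

$$D(t,s)=\{\varepsilon\}\cup\{u\mid \exists r\ne s_u.\ \mathit{tp}(t_u\otimes r)=\mathit{tp}(t_u\otimes s_u)\}.$$

A replacement that preserves the type at $u$ preserves it at all ancestors, so $D(t,s)$ is a prefix. Replacements at an infinite antichain in $D(t,s)$ would give a cube in $R(t)$. Hence $D(t,s)$ is narrow.

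Let $\mathit{code}(t,s)$ be blank outside $D(t,s)$. At $u\in D(t,s)$, let it carry the letter

$$\big(s(u),\ \mathit{tp}(t_{u0}\otimes s_{u0}),\ \mathit{tp}(t_{u1}\otimes s_{u1})\big).$$

This function is MSO-definable. For fixed $t$ it is injective: the code gives $s$ on $D(t,s)$, and at each port exactly one output has the recorded type.

The relation $R'=\{(t,\mathit{code}(t,s))\mid s\in R(t)\}$ is therefore narrow and effectively regular. Encoding and decoding translate uniformizers of $R$ into uniformizers of $R'$ and back. Theorems 1 and 2, applied to $R'$, complete the proof. ∎

## IX. Discussion

### A. Further Applications

*1) Skolem Functions and Choice:* Theorem 4 decides whether an MSO formula has a definable Skolem function for a tuple of nodes, finite sets, or branches. In particular, it decides whether a given regular family of sets of nodes has a definable choice function.

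*2) Certificates:* Both answers come with finite evidence. A positive answer gives a uniformizer. A negative answer gives a regular counterexample, such as the tree in Section II-B.

*3) Finite Sections:* Proposition 2 uses only that $X_f(r)$ is a definable narrow prefix outside which some output is blank. If a narrow relation has finite sections, the least prefix containing the non-blank nodes of *all* outputs has these properties. So no counterexample exists, and the verifier wins. Together with Section VIII, this recovers the theorem of [5].

### B. Future Work

The problem remains open for relations whose sections contain cubes. Our proof uses narrowness in both directions. The game searches only for witnesses made of finitely many threads, and the second use of (2) needs narrow outputs. We also leave open the exact complexity of Theorem 4 for relations given by automata.

## X. Conclusion

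We have decided Rabin's uniformization problem for cube-free relations, including all relations with countable sections. After a definable encoding of the outputs, two prophecies per automaton state suffice. Either they lead to a uniformizer, or they can be announced consistently on a regular tree that has no witness.

## Appendix A. Existence and Uniqueness of Plans

We prove Lemma 2. A *partial plan* is a set of vertices, with tags and chosen edges, that is closed under its open edges and satisfies (P1) and (P2).

*Uniqueness.* Take two partial plans. A vertex belonging to both *agrees* if the plans coincide at all vertices reachable from it by open edges. We show that every common vertex agrees.

Suppose $v$ does not. We claim that some edge from $v$ is open in both plans and leads to a vertex that does not agree. Otherwise the plans differ at $v$ itself. Then one of them chooses an edge $e$, while the other chooses a later edge or none. The edge $e$ is open in both, so its target agrees. The good path chosen from $v$ by the first plan is therefore open in the second. By (P2), the second plan also chooses $e$, a contradiction.

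Repeatedly follow the first edge provided by the claim. This gives an infinite path of non-agreeing vertices that is open in both plans. All earlier edges along it lead to agreeing vertices. The path has a good suffix, and by (P2) both plans choose every edge of that suffix. Its first vertex then agrees, a contradiction.

*Existence.* By uniqueness, the union of all partial plans is a partial plan. Let $V$ be its vertex set, and suppose $v\notin V$. Call an edge from $v$ *successful* if it leads into $V$ and can be continued by open edges to a good path.

If all edges from $v$ lead into $V$ and none is successful, we can add $v$ untagged. If there is a successful edge, and all edges before the first one lead into $V$, we can add $v$ and choose that first one. Here (P1) holds because the continuation is good and open, and hence consists of chosen edges. In both cases (P2) holds, contradicting the maximality of $V$.

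So every $v\notin V$ has a first edge $e(v)$ whose target is outside $V$, and no earlier edge is successful. Follow these edges and take a good suffix of the resulting path. Add its vertices to $V$, choosing $e(v)$ at each.

Condition (P1) holds because suffixes of good paths are good. If a good open path left the new path, it would do so through an earlier successful edge, and there is none. Hence (P2) holds as well. This again contradicts maximality, so $V$ contains all vertices. ∎

## Appendix B. Existence of Consistent Markings

We prove Proposition 1. Passing to a subset, assume that no proper nonempty subset of $K$ is closed under both the product and $\mathit{val}$. The case $|K|=1$ is trivial, so let $|K|>1$. Let $M$ be the monoid of maps on $K$ generated by the steps.

### A. Blocks

A *block* is a prefix $X$ with a marking of $X$ and its ports, such that each mark in $X$ is the product of its children's marks and all infinite paths inside $X$ are consistent. Its *value* is the mark of the root. The *effect* of a port is the composition of the steps leading to it. This element of $M$ maps the port's mark to the value.

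Plugging blocks of matching values into the ports of a block gives a block. Indeed, every infinite path in the result eventually stays in one constituent, and (1) propagates consistency upwards. Effects compose. We use two facts.

**(F1)** *For all $g,h\in K$, there is a block of value $h$ all of whose ports are marked $g$.*

The values of such blocks include $g$, by the empty prefix. They are closed under the product, by plugging blocks below one node. They are closed under $\mathit{val}$, by plugging blocks beside one branch. So they exhaust $K$.

**(F2)** *Every $m\in M$ has a fixed point.*

If $m$ is given by a nonempty step sequence $v$, it fixes $\mathit{val}(v^\omega)$ by (1).

A relation on $K$ is *stable* if all maps in $M$ preserve it. For a stable equivalence $\beta$, a map is *$\beta$-constant* if its image lies in one $\beta$-class. A block is *$\beta$-flat* if all its effects are $\beta$-constant. Composing a $\beta$-constant map with elements of $M$ keeps it $\beta$-constant. By (F1), if there is a $\beta$-flat block, there is one of every value.

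### B. Blocks with Constant Effects

**Lemma 6.** *There is a block all of whose effects are constant.*

*Proof.* Let $\beta$ be minimal among the stable equivalences that admit a $\beta$-flat block. The total relation admits one. Suppose $\beta$ is not equality, and let $\alpha$ be a maximal stable equivalence properly contained in $\beta$. We construct an $\alpha$-flat block, contradicting minimality.

It suffices to find a block in which each effect maps the $\beta$-class of its port's mark into one $\alpha$-class. Plugging $\beta$-flat blocks into its ports then gives an $\alpha$-flat block.

Choose $(x,y)\in\beta\setminus\alpha$ such that

$$C=\{(m(x),m(y))\mid m\in M\}\setminus\alpha$$

is minimal under inclusion. Then $\alpha\cup C$ is stable, and every pair in $C$ can be mapped to every other by an element of $M$.

Let $\le$ be the transitive closure of $\alpha\cup C$. It is a stable preorder contained in $\beta$. By maximality of $\alpha$, the equivalence generated by $\le$ is $\beta$, and ${\le}\cap{\ge}$ is either $\alpha$ or $\beta$.

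*Case 1: ${\le}\cap{\ge}=\alpha$.* Join two $\alpha$-classes by an edge if they are comparable. The connected components correspond to the $\beta$-classes, and maps in $M$ do not increase distances.

Pick a minimal element $\bot$ and a maximal element $\top$. Suppose $m(\bot)=\top$. Every neighbour of $\bot$ lies above it and is therefore mapped into the class of $\top$. So an element at finite distance $k\ge1$ from $\bot$ is mapped to distance at most $k-1$ from $\top$.

By (F1), take a block of value $\bot$ with ports marked $\top$. Plug in blocks of value $\top$ with ports marked $\bot$. Each effect of the result fixes $\bot$ and reduces every positive finite distance to $\bot$. Nesting this block $|K|$ times gives effects that map the $\beta$-class of $\bot$ into its $\alpha$-class, as required.

*Case 2: ${\le}=\beta$.* We show that every $\beta$-constant map in $M$ sends $\beta$ into $\alpha$. Any $\beta$-flat block then has the required property.

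Otherwise, since $\beta$ is the transitive closure of $\alpha\cup C$, some $\beta$-constant map in $M$ sends a pair of $C$ into $C$. Choose such a map with an image of least size. Follow it by a map that sends the resulting pair back, and take an idempotent power. We obtain a $\beta$-constant idempotent $e$ that fixes a pair of $C$. Its image $U$ still has least size, lies in one $\beta$-class, and meets at least two $\alpha$-classes.

The permutations of $U$ of the form $(em)|_U$, with $m\in M$, form a group $G$. It acts on the $\alpha$-classes of $U$. We claim that this action is transitive.

Every element of $U$ is connected to an $\alpha$-inequivalent one by a directed chain of pairs from $\alpha\cup C$. Applying $e$ puts the chain inside $U$. Its first pair from $C$ shows that each $\alpha$-class of $U$ contains the first component of a pair in $C\cap U^2$.

Given two such pairs, some $m$ maps the first to the second, and so does $eme$. This map is $\beta$-constant with image contained in $U$. By minimality its image is $U$, so $(em)|_U\in G$. This proves transitivity.

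An element of a finite transitive group fixes one point on average, and here the identity fixes at least two classes. Hence some $(em)|_U\in G$ fixes no class (Jordan's lemma). But $em$ has a fixed point by (F2), and this point lies in $U$. This is a contradiction. ∎

### C. Constructing the Marking

By Lemma 6 and (F1), every value has a block with constant effects. Its prefix is nonempty because $|K|>1$. Plugging such blocks into all ports repeatedly therefore marks the whole tree. Call the marking $\kappa$.

Consider an infinite path from $u$ with step sequence $w$. If it eventually stays in one block, it is consistent by (1). Otherwise it crosses an entire block. Then an initial segment, ending at some node $u'$, acts as a constant map $m$. Writing $w'$ for the remaining steps, we get

$$\mathit{val}(w)=m(\mathit{val}(w'))=m(\kappa(u'))=\kappa(u).$$

This proves Proposition 1. ∎

## Appendix C. Complexity

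We prove Theorem 3. Let $n$ be the number of states of $\mathcal B$. By *exponential* we mean $2^{p(|\mathcal A|)}$ for a polynomial $p$.

### A. Upper Bound

Whether a set of states is a type is a nonemptiness question for an alternating parity tree automaton of polynomial size. This is decidable in exponential time [19]. So the arena can be built in exponential time.

The refuter's objective is the conjunction of three conditions:

1. The play is never exposed.
2. For every $i$, no state outside $h_i$ has an accepting $\mathcal B$-path along $w_{\ge i}$.
3. For every $i$, every state in $h_i$ has such a path.

Violations of the first two conditions are recognized by a Büchi automaton with polynomially many states. Determinization gives a parity automaton with exponentially many states and polynomially many priorities [20].

For the third condition, consider the graph with vertices $(i,q)$, for $q\in h_i$, whose edges are the moves of $\mathcal B$-paths. Every vertex has a successor, by the rule $h=a(h',h'')$. Under the second condition, accepting paths stay in this graph. Call a vertex *dead* if no accepting path in the graph starts there. We must check that no vertex is dead.

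Fix a successor for each vertex, for example the least one. Place a token on every unoccupied vertex of the current level and move the tokens along the fixed successors. When tokens meet, keep only the oldest, breaking ties in a fixed order.

At each step, every token opens a *record* for its current vertex, called the record's *origin*. A record stores the set of current vertices reachable from its origin. It also runs a deterministic parity automaton, of exponential size, that checks that the origin is not dead.

Records disappear with their token. If two records of one token have equal sets, delete the younger. The sets belonging to one token are nonempty and nested, so there are at most $n^2$ records at any time.

We claim that there is a dead vertex if and only if some record with a dead origin is never deleted. One direction is immediate. For the other, all descendants of a dead vertex are dead. Along the fixed successors from it, a token can only be replaced by an older one, so some token stays there forever. Consider this token's first record with a dead origin. It is never deleted, because the origins of two records with equal sets are either both dead or both not dead.

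Store the records in $n^2$ slots, indexed by the age rank of the token and the age rank of the record within it. A permanent record eventually stays in one slot. So the third condition says, for each slot, that the slot is empty or reassigned infinitely often, or that the automaton in it accepts. This is one parity condition per slot.

Altogether we obtain a Streett game with exponentially many positions and polynomially many pairs. A Streett game with $L$ positions and $k$ pairs can be solved in time $L^{O(k)}k!$ [21], which is exponential here.

### B. Lower Bound

Universality of nondeterministic tree automata is EXPTIME-hard for finite trees [22], and hence, by padding, for parity automata on infinite trees. Let $\mathcal C$ be such an automaton over an alphabet with at least two letters, one of which is $a$.

Let $(t,s)\in R$ if either of the following holds:

- $\mathcal C$ accepts the left subtree of $t$, and $s$ is blank;
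- $s$ flags exactly one node, which is labelled $a$ and lies in the right subtree of $t$.

This relation is narrow and has an automaton of polynomial size. If $\mathcal C$ is universal, the blank output is a uniformizer. Otherwise $\mathcal C$ rejects a regular tree, which is MSO-definable. Fixing it as the left subtree turns any uniformizer of $R$ into an MSO-definable choice function on the binary tree. No such function exists [3]. ∎
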